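\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\fbs}{\mathsf{fbs}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Optimal Sensitivity Lower Bounds on the Noisy Query Complexity\\ of Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\N_{p,\delta}(f)$ be the expected number of queries needed to compute a Boolean function $f$ with error $\delta$ when each answer is flipped independently with probability $p$. Gu, Li and Xu (2026) proved that $\N_{p,1/3}(f)=\Omega(\I(f)\log \I(f))$, where the total influence $\I(f)$ is the mean sensitivity of a random input. We find the optimal leading constant in this bound, including its dependence on $p$ and $\delta$.

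We then replace the mean by the whole distribution of the sensitivity. If a $2^{-k}$ fraction of the inputs have sensitivity at least $t$, where $k\ge1$, then $\Omega(t\log(t/k))$ queries are necessary. We obtain the optimal constant here too, and show that no asymptotically better bound is monotone in the distribution of the sensitivity. We also prove an adversary bound for noisy queries. It contains the subgraph theorem of Gu, Li and Xu, and it has a converse: a relaxation $\A(f)$ of degeneracy satisfies $\Omega(\A\log \A)\le \N_{p,1/3}(f)\le O(n\log 2\A)$. As applications, we determine the complexity of sparse random functions and of membership in good codes up to a factor $1+o(1)$.
\end{abstract}

\section{Introduction}

The noisy query model of Feige, Raghavan, Peleg and Upfal \cite{FRPU} measures the cost of evaluating a function from unreliable observations. An algorithm adaptively asks for bits of an unknown $x\in\{0,1\}^n$, as often as it likes, and each answer is wrong independently with probability $p\in(0,1/2)$. For $\delta\in(0,1/2)$, let $\N_{p,\delta}(f)$ be the least worst-case expected number of queries with which $f$ can be computed with error at most $\delta$ on every input. Logarithms are natural, and throughout the paper
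\[
 \gamma=1-2\delta,\qquad D_p=(1-2p)\log\frac{1-p}{p}.
\]

For fixed $p$ and $\delta$, the complexity lies between $\Omega(\R(f))$ and $O(\R(f)\log \R(f))$, where $\R$ is the usual randomized query complexity. OR is at the lower end and parity is at the upper end \cite{FRPU}. The logarithmic factor is also needed for random functions \cite{RS,EP} and for graph connectivity \cite{GLX25}. Optimal leading constants are known for particular functions, such as thresholds and counting with $\delta=o(1)$ \cite{WGZW,GLX25}.

General lower bounds are more recent. Let $\s(f,x)$ be the number of coordinates whose flip changes $f(x)$. Let $\s(f)$ be its maximum, and let $\I(f)$ be its mean over a uniform $x$. Gu, Li and Xu conjectured in \cite{GLX25}, and proved in \cite{GLX26}, that $\N_{p,1/3}(f)\ge c(p)\,\I(f)\log \I(f)$ for some constant $c(p)>0$. To our knowledge, \cite{GLX26} contains the strongest general bounds so far. Our first result is the sharp form of this inequality.

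\begin{theorem}\label{thm:inf}
For all $p,\delta\in(0,1/2)$ and every non-constant $f:\{0,1\}^n\to\{0,1\}$,
\[
 D_p\,\N_{p,\delta}(f)\ \ge\ \I(f)\Big(\gamma\log\frac{\I(f)}{\delta}-3\Big).
\]
The bound holds even if the number of queries is averaged over a uniform input. For fixed $p$, and $\delta$ bounded away from $1/2$, parity on $n\to\infty$ bits attains it up to a factor $1+o(1)$.
\end{theorem}

The mean of the sensitivity can miss almost all of the difficulty. For example, membership in the Hamming code has total influence below $2$, yet we will see that it is asymptotically as hard as parity. The maximum sensitivity, on the other hand, does not force a logarithmic factor, as OR shows. Our main result determines what the distribution of the sensitivity does force. For an integer $1\le t\le \s(f)$, put
\[
 h_f(t)=1+\log\frac{1}{\bP_x(\s(f,x)\ge t)},\qquad x\text{ uniform}.
\]

\begin{theorem}\label{thm:tail}
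Fix $p,\delta\in(0,1/2)$.
\begin{enumerate}
\item[(a)] As $t/h_f(t)\to\infty$,
\[
 D_p\,\N_{p,\delta}(f)\ \ge\ (\gamma-o(1))\,t\log\frac{t}{h_f(t)} .
\]
Conversely, for integers $t$ and reals $h\ge1$ with $t/h\to\infty$, there are functions $f$ with $h_f(t)\le h$ and $D_p\N_{p,\delta}(f)\le(\gamma+o(1))\,t\log(t/h)$.
\item[(b)] Every non-constant $f$ has $\N_{p,\delta}(f)=\Omega(\Phi(f))$, where
\[
 \Phi(f)=\max_{1\le t\le \s(f)}\ t\log\Big(e+\frac{t}{h_f(t)}\Big).
\]
Conversely, for every such $f$ there is a function $g$, possibly on more variables, with $\N_{p,\delta}(g)=O(\Phi(f))$ and $\bP_x(\s(g,x)\ge t)\ge\bP_x(\s(f,x)\ge t)$ for all $t$.
\end{enumerate}
\end{theorem}

In particular, $\Omega(t\log t)$ queries are needed as soon as a $2^{-t^{0.99}}$ fraction of the inputs have sensitivity at least $t$. Part (b) says that, up to a constant factor, $\Phi$ is the largest valid lower bound that is a monotone function of the distribution of the sensitivity.

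\subsection{Main Technical Theorems and Other Applications}

The lower bounds in Theorem~\ref{thm:tail} come from the following inequality, in which $U$ is the uniform distribution on $\{0,1\}^n$.

\begin{theorem}\label{thm:entropy}
Let $p,\delta\in(0,1/2)$ and $f:\{0,1\}^n\to\{0,1\}$. Let $\mu$ be any distribution on inputs, and put $\sigma=\bE_{x\sim\mu}\,\s(f,x)$ and $h=\KL(\mu\|U)$. If $L\ge1$ and $e^L(1+h)\le\sigma$, then
\[
 D_p\,\N_{p,\delta}(f)\ \ge\ \sigma\,(\gamma L-2\log L-6).
\]
\end{theorem}

The second technical theorem does not refer to the uniform distribution. Let $H_f$ be the graph of hypercube edges whose endpoints have different values. The subgraph theorem \cite[Theorem 2]{GLX26} gives the bound $\Omega(d_2\log(1+d_1))$ whenever $H_f$ has an induced subgraph of minimum degree $d_1$ in which a constant fraction of the edge endpoints have degree at least $d_2\ge d_1$. We replace both degree conditions by averages, and we allow pairs of inputs at any distance.

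\begin{theorem}\label{thm:adv}
Let $p,\delta\in(0,1/2)$, and let $f$ be a possibly partial Boolean function. Let $(x,y)$ be a random pair of inputs with $f(x)\ne f(y)$, and define
\[
 \theta_1(x)=\max_i\bP(x_i\ne y_i\mid x),\qquad \theta_2(y)=\max_i\bP(x_i\ne y_i\mid y).
\]
Suppose that $a>0$ and $b\ge1$ satisfy $\bE\,\theta_1(x)\le1/a$ and $\bE\,\theta_2(y)\le1/b$. Then, with $\Lambda=\log(b/\delta)$,
\[
 D_p\,\N_{p,\delta}(f)\ \ge\ a\big(\gamma\Lambda-\log(1+\Lambda)-4\big).
\]
If $x$ and $y$ always differ in exactly one bit, then $D_p\N_{p,\delta}(f)\ge a(\gamma\Lambda-3)$. In either case, $\N_{p,\delta}(f)=\Omega(a\log(1+b))$ for fixed $p$ and $\delta$.
\end{theorem}

The hypothesis is modeled on the adversary methods of Ambainis \cite{Amb} and Aaronson \cite{Aar}. Their basic forms give $\sqrt{ab}$ for quantum queries and $\max\{a,b\}$ for noiseless randomized queries. As noted in \cite{GLX26}, the subgraph theorem cannot give more than $\s(f)\log\s(f)$. Theorem~\ref{thm:adv} is not subject to this limit (Corollary~\ref{cor:comp}).

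The symmetric case $a=b$ has a converse. For non-constant $f$, let $\A(f)$ be the minimum of $\max_x\sum_i u(x,i)$ over weights $u(x,i)\ge0$ such that
\begin{equation}\label{eq:A}
 \sum_{i:\,x_i\ne y_i}\frac{u(x,i)+u(y,i)}{2}\ \ge\ 1\qquad\text{whenever } f(x)\ne f(y).
\end{equation}
This is the minimax form of the quantum adversary bound \cite{LM,SS}, with the arithmetic mean in place of the geometric mean. Clearly $1\le\A(f)\le n$. Summing \eqref{eq:A} over edges shows that $\A(f)$ is at least the average degree of any subgraph of $H_f$. It is therefore at least $\I(f)$, and at least the degeneracy of $H_f$, a parameter introduced in this setting in \cite{GLX26}.

\begin{theorem}\label{thm:two}
Let $p,\delta\in(0,1/2)$, let $f:\{0,1\}^n\to\{0,1\}$ be non-constant, and put $\Lambda=\log(\A(f)/\delta)$. There is a constant $C_p$, depending only on $p$, such that
\[
 \A(f)\big(\gamma\Lambda-\log(1+\Lambda)-4\big)\ \le\ D_p\,\N_{p,\delta}(f)\ \le\ n\big(\gamma\Lambda+C_p\log(2+\Lambda)\big).
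\]
\end{theorem}

A $k$-DNF has $\A(f)\le2k$: on each $1$-input, put weight $2$ on the variables of a satisfied term. The upper bound therefore extends the $O(n\log(k/\delta))$ algorithm of Kenyon and King \cite{KK}, and gives it the optimal constant. It supplies all the matching upper bounds in this paper, including those in the next two theorems.

\begin{theorem}\label{thm:random}
Fix $p,\delta\in(0,1/2)$. Let $q\to0$ with $\log(1/q)=o(n)$, and set $f(x)=1$ with probability $q$, independently for each $x\in\{0,1\}^n$. With probability $1-e^{-\Omega(n)}$,
\[
 D_p\,\N_{p,\delta}(f)=(\gamma+o(1))\,n\log\frac{n}{\log(1/q)}.
\]
\end{theorem}

Previously, $\Omega(n\log n)$ was known for $q=\Theta(n^{-c})$ with constant $c<1$ \cite[Theorem 4]{GLX26}.

\begin{theorem}\label{thm:code}
Fix $p,\delta\in(0,1/2)$. Let $f$ be the indicator of a code in $\{0,1\}^n$ of density $q$ and minimum distance at least $d\ge2$. If $n/d\to\infty$ and $\log(1/q)\le d\,(n/d)^{o(1)}$, then
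\[
 D_p\,\N_{p,\delta}(f)=(\gamma+o(1))\,n\log(n/d).
\]
\end{theorem}

This covers the Hamming codes, and all codes with $d=o(n)$ that meet the Gilbert--Varshamov bound. For $d\ge3$, the graph $H_f$ consists of disjoint stars and isolated vertices, so the subgraph theorem applied to $f$ gives only $\Omega(n)$. The Hamming codes also show that Theorem~\ref{thm:two} becomes false if $\A(f)$ is replaced by the degeneracy.

We do not determine $\N_{p,\delta}(f)$ for every individual $f$. The two sides of Theorem~\ref{thm:two} differ by a factor of about $n/\A(f)$, and we do not know whether $n$ can be replaced by $O(\R(f))$ in the upper bound. Also, the leading constant in Theorem~\ref{thm:tail} is established only for fixed $\delta$.

\section{Preliminaries}

We write $x^i$ for $x$ with bit $i$ flipped, and we identify $x\oplus y$ with the set of coordinates where $x$ and $y$ differ. Put $\beta=\log\frac{1-p}{p}$, so that $1-2p=\tanh(\beta/2)$ and $D_p=(1-2p)\beta$.

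Consider the walk from $0$ that steps $+1$ with probability $1-p$ and $-1$ otherwise. We use the gambler's ruin formulas. The walk ever reaches $-m$ with probability $e^{-m\beta}$, and it reaches $+m$ in expected time $m/(1-2p)$. It reaches $-m$ before $+m$ with probability $1/(1+e^{m\beta})$, and it reaches $\{-m,m\}$ in expected time $m\tanh(m\beta/2)/(1-2p)$.

Given an algorithm, let $T$ be its number of queries and let $T_i$ be the number of queries to bit $i$. Let $\bP_x$ and $\bE_x$ refer to its run on input $x$. We only consider algorithms with $\bE_xT<\infty$ for every $x$ in the domain of $f$. The internal randomness is regarded as part of the history from the start.

For inputs $x$ and $y$, let $Z^{x,y}_t$ be the likelihood ratio of $\bP_x$ to $\bP_y$ after $t$ queries. A query in $x\oplus y$ multiplies it by $e^{\beta}$ if the answer agrees with $x$, and by $e^{-\beta}$ otherwise. Other queries leave it unchanged. By Wald's identity, the divergence between the two runs is
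\begin{equation}\label{eq:wald}
 \K(x,y):=\KL(\bP_x\|\bP_y)=\bE_x\log Z^{x,y}_T=D_p\sum_{i\in x\oplus y}\bE_xT_i .
\end{equation}
If an event has probability $P$ under $\bP_x$ and $Q$ under $\bP_y$, then data processing gives
\begin{equation}\label{eq:dpi}
 \K(x,y)\ \ge\ P\log\frac PQ+(1-P)\log\frac{1-P}{1-Q}\ \ge\ P\log\frac PQ-P .
\end{equation}
Apply the first inequality to the output of an algorithm with error at most $\delta$. This gives
\begin{equation}\label{eq:basic}
 \K(x,y)\ge\gamma\log\frac{1-\delta}{\delta}\qquad\text{whenever }f(x)\ne f(y).
\end{equation}
By \eqref{eq:wald}, it follows that $\N_{p,\delta}(f)=\Omega(\s(f))$ for fixed $p$ and $\delta$.

We will also use the entropy inequality $\bE_{\bP}F\le\KL(\bP\|\bP')+\log\bE_{\bP'}e^F$ for bounded $F$.

Finally, one query can be simulated by a walk of weaker queries, a device also used by Ben-David and Blais \cite{BB}.

\begin{lemma}\label{lem:weak}
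Every algorithm can be converted into one for a noise rate with $\beta\le1/2$, without changing its output distribution or any of the numbers $D_p\,\bE_xT_i$.
\end{lemma}
\begin{proof}
Choose an integer $m\ge2\beta$, and let $p'$ be the noise rate with $\beta'=\beta/m$. To simulate a query, make $p'$-noisy queries to the same bit until one answer leads by $m$, and return that answer. It is wrong with probability $1/(1+e^{\beta})=p$. The expected number of queries used is $m(1-2p)/(1-2p')=D_p/D_{p'}$.
\end{proof}

\section{Technical Overview}

The proofs in \cite{FRPU,GLX25,GLX26} divide the computation into phases and show that the posterior distribution stays balanced. We work with one input and its neighbors at a time.

\paragraph{A local statement.} Let $y$ have $t$ sensitive neighbors. An algorithm may be cheap on $y$ itself, as it is for OR. But on a typical sensitive neighbor $y^i$, it must query bit $i$ about $\log(t/\delta)/D_p$ times. To see this, stop each of the $t$ likelihood ratios when it reaches a level $B$. A query moves at most one of them, so they are orthogonal martingales under $\bP_y$, and their average has variance $O(B/t)$. Unless $B$ is about $t/\delta$, this average is too concentrated to separate $y$ from its neighbors. This is an adaptive form of the standard truncated second moment method. Summing over $y$ gives Theorem~\ref{thm:inf}, and a variance bound for overlapping blocks gives Theorem~\ref{thm:adv}.

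\paragraph{Rare sensitive inputs.} If the sensitive inputs are rare, a neighbor may be charged only once, and summing is not enough. We then reinterpret the local statement on $y$ itself. It says that the algorithm must encounter about $\gamma t/B$ bits whose evidence reaches odds $B$ in the \emph{wrong} direction. On a uniform input, there are about $B$ bits that reach these odds in the right direction for each wrong one, whatever the algorithm does. By an entropy inequality, this remains true under $\mu$ when $h\ll t/B$. So about $\gamma t$ bits reach odds $B$ in the right direction, at a cost of $\log B/D_p$ queries each. This gives Theorem~\ref{thm:entropy}.

\paragraph{The algorithm.} We first estimate every bit with error somewhat below $\delta/\A(f)$. We then repeatedly query a bit drawn from the weights of the current estimate $z$. If $f(z)\ne f(x)$, then by \eqref{eq:A} the wrong bits are heavy either for $x$, which is unlikely, or for $z$, in which case we soon query one. Estimating and then verifying is the approach of \cite{KK}. Sampling according to the current estimate goes back to Chernoff \cite{Che}.

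\section{Proofs of the Main Technical Theorems}

In Sections~\ref{sec:local}--\ref{sec:entropy}, we fix an algorithm that computes $f$ with error at most $\delta$. By Lemma~\ref{lem:weak}, we may assume there that $\beta\le1/2$.

\subsection{The Local Lemma}\label{sec:local}

\begin{lemma}\label{lem:local}
Fix an input $y$ and a distribution $\pi$ on inputs $x$ with $f(x)\ne f(y)$. Let $\theta=\max_i\bP_{x\sim\pi}(x_i\ne y_i)$. For every $B\ge1$,
\[
 \sum_x\pi(x)\,\bP_x(Z_T^{x,y}\ge B)\ \ge\ \gamma-\sqrt{c\,\delta\,\theta B},
\]
where $c=3(1+\log B)$. If $\pi$ is supported on neighbors of $y$, we may take $c=e^{1/2}$.
\end{lemma}
\begin{proof}
Let $Y^x_t$ be the process $Z^{x,y}_t$, stopped at time $T$ or on first reaching a value at least $B$. Under $\bP_y$ it is a martingale with mean $1$ and values in $[0,e^\beta B]$. Put $M=\sum_x\pi(x)Y^x_T$. We claim that
\begin{equation}\label{eq:var}
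 \Var_y(M)\le c\,\theta B.
\end{equation}

Suppose first that $\pi$ is supported on neighbors of $y$. Each query changes at most one of the $Y^x$, so these martingales are orthogonal. Since $\pi(x)\le\theta$ and $\bE_y(Y_T^x)^2\le e^\beta B$, we get $\Var_y(M)\le\theta e^\beta B$, as claimed.

In general, let $J_t^x$ indicate that $Y^x$ has not stopped by time $t$ and that the next query lies in $x\oplus y$. It is determined by the history at time $t$. We have
\[
 Y^x_{t+1}-Y^x_t=J^x_tY^x_t\,\xi_t,
\]
where $\xi_t=e^{-\beta}-1$ if the next answer agrees with $y$, and $\xi_t=e^\beta-1$ otherwise. Under $\bP_y$, conditionally on the history,
\[
 \bE\,\xi_t=0,\qquad \bE\,\xi_t^2=\frac{2\sinh\beta}{\beta}\,D_p\le3D_p,\qquad \bE\,(1+\xi_t)\log(1+\xi_t)=D_p .
\]
The first and third identities, with bounded convergence, give
\[
 D_p\sum_t\bE_y[J_t^xY_t^x]=\bE_y[Y_T^x\log Y_T^x]\le\beta+\log B .
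\]
Put $m_t=\sum_x\pi(x)J^x_tY^x_t$. The next query lies in $x\oplus y$ for a set of $x$ of $\pi$-measure at most $\theta$, so $m_t\le\theta B$. Hence
\[
 \Var_y(M)\le3D_p\sum_t\bE_y\,m_t^2\le3\theta B\cdot D_p\sum_t\bE_y\,m_t\le3\theta B(1+\log B).
\]
This proves \eqref{eq:var}.

Now let $G$ be the event that the output differs from $f(y)$. Then $\bP_y(G)\le\delta$, while $\bP_x(G)\ge1-\delta$ for $x$ in the support of $\pi$. Note that $Z_T^{x,y}\one\{Z_T^{x,y}<B\}\le Y^x_T$. A change of measure and the Cauchy--Schwarz inequality give
\[
 \sum_x\pi(x)\,\bP_x(G,\ Z_T^{x,y}<B)\le\bE_y[M\one_G]\le\delta+\sqrt{\delta\,\Var_y(M)} .
\]
Subtracting this from $\sum_x\pi(x)\bP_x(G)\ge1-\delta$ proves the lemma.
\end{proof}

\subsection{The Adversary Bound}

\begin{proposition}\label{prop:K}
In the setting of Theorem~\ref{thm:adv}, we have $\bE\,\K(x,y)\ge\gamma\Lambda-\log(1+\Lambda)-4$. If $x$ and $y$ are always neighbors, then $\bE\,\K(x,y)\ge\gamma\Lambda-3$.
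\end{proposition}
\begin{proof}
Draw $(x,y)$, run the algorithm on $x$, and let $Z=Z^{x,y}_T$. Thus $\bE\,\K(x,y)=\bE\log Z$. Let $c_0=e^{1/2}$ in the case of neighbors, and $c_0=3(1+\Lambda)$ otherwise. Apply Lemma~\ref{lem:local} conditionally on $y$, and use $\bE\sqrt{\theta_2(y)}\le b^{-1/2}$. For $0\le r\le\Lambda$, this gives
\[
 \bP(\log Z\ge r)\ \ge\ \gamma-\sqrt{c_0\delta e^r/b}\ =\ \gamma\big(1-e^{(r-r_0)/2}\big),
\]
where $r_0=\Lambda+2\log\gamma-\log c_0\le\Lambda$. Integrating over $[0,r_0]$ gives $\bE(\log Z)^+\ge\gamma r_0-2\gamma$, and this inequality is trivial if $r_0<0$. For each pair we also have $\bE_x(\log Z)^-=\bE_y[Z(\log Z)^-]\le1/e$. Since $\gamma(\log\gamma-1)\ge-1$ for $\gamma\in(0,1]$, we obtain
\[
 \bE\log Z\ \ge\ \gamma\Lambda-\log c_0-2-1/e .
\]
Substituting the two values of $c_0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
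Conditioning on $x$ in \eqref{eq:wald} gives
\begin{equation}\label{eq:charge}
 \bE\,\K(x,y)\ \le\ D_p\,\bE\big[\theta_1(x)\,\bE_xT\big]\ \le\ \frac{D_p}{a}\max_x\bE_xT .
\end{equation}
Together with Proposition~\ref{prop:K}, this proves both inequalities. For fixed $p$ and $\delta$, they give $\Omega(a\log(1+b))$ when $b$ exceeds a constant. For smaller $b$, combine \eqref{eq:charge} with \eqref{eq:basic}.
\end{proof}

\subsection{The Entropy Bound}\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For $1\le L\le10$ the claimed bound is negative, so assume $L\ge10$. Since $\beta\le1/2$, there is an integer $m\ge1$ with
\[
 L-2\log L-\tfrac12\ \le\ m\beta\ \le\ L-2\log L .
\]
Put $B=e^{m\beta}$. Then $B\ge L$ and $B(1+h)\le\sigma/L^2$.

Say that bit $i$ is \emph{decided for} $v\in\{0,1\}$ if one value comes to lead the other by $m$ among the answers for bit $i$, and the first value to do so is $v$. Call this event $G_i^v$. At the moment of the decision, the likelihood ratio between $x$ and $x^i$ is exactly $B$ or $1/B$. Hence, for every input $x$,
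\begin{equation}\label{eq:ratio}
 \bP_x(G_i^{x_i})=B\,\bP_{x^i}(G_i^{x_i}).
\end{equation}
Let $V^+$ count the bits decided for their true value, and let $V^-$ count those decided for the other value. We write $\bE_\mu$ for expectation over an input drawn from $\mu$ and the run on that input.

\medskip\noindent\emph{Step 1: correct decisions are expensive.}
By \eqref{eq:wald}, \eqref{eq:dpi} and \eqref{eq:ratio}, we have $D_p\bE_xT_i\ge(\log B-1)\,\bP_x(G_i^{x_i})$. Summing over $i$ and averaging over $x$ gives
\begin{equation}\label{eq:step1}
 D_p\,\bE_\mu T\ \ge\ \big(L-2\log L-\tfrac32\big)\,\bE_\mu V^+ .
\end{equation}

\medskip\noindent\emph{Step 2: wrong decisions are unavoidable.}
Fix $y$, and let $S$ be its set of sensitive coordinates. If $Z_T^{y^i,y}\ge B$, then bit $i$ has been decided. By \eqref{eq:ratio}, on input $y^i$ it is decided for the wrong value with probability at most $1/B$. Using \eqref{eq:ratio} again,
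\[
 B\,\bP_y(G_i^{1-y_i})=\bP_{y^i}(G_i^{1-y_i})\ \ge\ \bP_{y^i}(Z_T^{y^i,y}\ge B)-1/B .
\]
Sum over $i\in S$, and apply Lemma~\ref{lem:local} to the uniform distribution on the sensitive neighbors. Since $e^{1/2}\delta<1$, we get
\[
 B\,\bE_yV^-\ \ge\ \gamma|S|-\sqrt{B|S|}-|S|/B .
\]
This also holds if $S$ is empty. Now average over $y\sim\mu$, using the concavity of the square root:
\begin{equation}\label{eq:step2}
 B\,\bE_\mu V^-\ \ge\ \sigma\big(\gamma-\sqrt{B/\sigma}-1/B\big)\ \ge\ \sigma(\gamma-2/L).
\end{equation}

\medskip\noindent\emph{Step 3: wrong decisions are rare among all decisions.}
Let $\varepsilon=1/L$ and
\[
 Q=(1+\varepsilon)^{V^-}(1-\varepsilon/B)^{V^+}.
\]
We claim that $\bE_UQ=1$. Run the algorithm on a uniform input. Consider an observer who sees the history and is also told $x_i$ immediately after bit $i$ is decided. As a function of $x$, the probability of a history is a product over the coordinates. So, for this observer, the bits not yet told are independent, and each has odds $e^{\beta w}$ of being $1$, where $w$ is the lead of the answer $1$ for that bit. In particular, each new decision is wrong with conditional probability exactly $1/(1+B)$. The factor that it contributes to $Q$ has conditional mean
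\[
 \frac{1+\varepsilon}{1+B}+\frac{B(1-\varepsilon/B)}{1+B}=1 .
\]
The running product is thus a martingale bounded by $2^n$, which proves the claim.

The joint laws of the input and the run under $\mu$ and under $U$ have divergence $h$. The entropy inequality therefore gives $\bE_\mu\log Q\le h$. Since $\log(1+\varepsilon)\ge\varepsilon(1-\varepsilon/2)$ and $-\log(1-\varepsilon/B)\le\varepsilon/(B-\varepsilon)$, this implies
\[
 \bE_\mu V^+\ \ge\ \Big(1-\frac\varepsilon B\Big)\Big(\big(1-\frac\varepsilon2\big)B\,\bE_\mu V^--\frac{Bh}{\varepsilon}\Big).
\]
Here $\varepsilon/B\le1/L^2$ and $Bh/\varepsilon\le\sigma/L$. With \eqref{eq:step2}, we obtain $\bE_\mu V^+\ge\sigma(\gamma-4/L)$. Substituting this into \eqref{eq:step1} gives $D_p\bE_\mu T\ge\sigma(\gamma L-2\log L-6)$.
\end{proof}

\subsection{The Two-Sided Bound}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $\A=\A(f)$.

\medskip\noindent\emph{Lower bound.}
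Linear programming duality gives weights $\Gamma(x,y)\ge0$ on ordered pairs with $f(x)\ne f(y)$, and weights $\nu(x)\ge0$, such that
\[
 \sum_{x,y}\Gamma(x,y)=\A,\qquad\sum_x\nu(x)\le1,\qquad
 \sum_{y:\,y_i\ne x_i}\frac{\Gamma(x,y)+\Gamma(y,x)}2\le\nu(x)\quad\text{for all }x,i .
\]
We may take $\Gamma$ to be symmetric. A pair drawn from $\Gamma/\A$ then has $\bE\,\theta_1=\bE\,\theta_2\le1/\A$. Apply Theorem~\ref{thm:adv} with $a=b=\A$.

\medskip\noindent\emph{The algorithm.}
We now work with the original noise rate $p$. Let $u$ be optimal in \eqref{eq:A}, and write $u(x,S)=\sum_{i\in S}u(x,i)$. Let $m\ge1$ be an integer to be chosen later. The algorithm maintains an estimate $z$, where $z_i$ is the majority of all answers received for bit $i$, with ties broken arbitrarily.
\begin{enumerate}
\item For each $i$, query bit $i$ until one answer leads by $m$.
\item Choose $R$ uniformly from $\{0,\dots,n-1\}$, and perform $R$ rounds. In each round, query bit $i$ with probability $u(z,i)/\A$, make no query with the remaining probability, and update $z$.
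\item Output $f(z)$.
\end{enumerate}
The expected number of queries is at most $nm/(1-2p)+n=n(m\beta+D_p)/D_p$.

\medskip\noindent\emph{Error probability.}
Fix the input $x$, and generate an infinite sequence of answers for each bit in advance. Let $S_i(t)$ be the number of correct answers minus the number of wrong answers among the first $t$ for bit $i$. Let $\tau_i$ be the first time at which $|S_i|=m$. Define
\[
 X_i=\#\{t\ge\tau_i:\ S_i(t)\le0\},\qquad W=\{i:X_i>0\}.
\]
After the first step, we always have $z\oplus x\subseteq W$.

For $i$ to lie in $W$, the walk must reach $-m$ first, or return from $m$ to $0$. So $\bP(i\in W)\le2e^{-m\beta}$. A walk started at $0$ spends finite expected time $c_p$ at nonpositive values. Splitting according to the sign of $S_i(\tau_i)$ gives
\[
 \bE X_i\ \le\ e^{-m\beta}c_p+e^{-m\beta}\Big(\frac m{1-2p}+c_p\Big)=O_p(me^{-m\beta}).
\]

For the analysis, run all $n$ rounds, numbered from $0$, and let $z^{(r)}$ be the estimate at the start of round $r$. Call round $r$ \emph{exposed} if $u(z^{(r)},z^{(r)}\oplus x)\ge1$. Conditionally on the past, an exposed round queries a bit with a wrong estimate with probability at least $1/\A$. There are at most $\sum_iX_i$ such queries in total. So the expected number of exposed rounds is at most $\A\sum_i\bE X_i$, and round $R$ is exposed with probability $O_p(\A me^{-m\beta})$.

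If $f(z^{(R)})\ne f(x)$, then \eqref{eq:A} shows that round $R$ is exposed or $u(x,W)\ge1$. By Markov's inequality, the second event has probability at most $2\A e^{-m\beta}$. The error probability is therefore $O_p(\A me^{-m\beta})$.

\medskip\noindent\emph{Parameters.}
Put $\delta'=\delta/(2+\Lambda)$ and $m=\lceil(\Lambda+2\log(2+\Lambda)+C)/\beta\rceil$. For a large enough $C=C(p)$, the error is at most $\delta'$. Finally, with probability $2(\delta-\delta')$, skip the whole algorithm and output a fair coin. The error is then at most $\delta$, and $D_p$ times the expected cost is at most
\[
 (\gamma+2\delta')\,n\,\big(\Lambda+O_p(\log(2+\Lambda))\big).
\]
Since $2\delta'\Lambda\le1$, the upper bound follows.
\end{proof}

\section{Applications}

We start with the two results stated at the beginning of the paper.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $(x,y)$ be a uniformly random directed edge of $H_f$. Each endpoint equals a given input $w$ with probability $\s(f,w)/(2^n\I(f))$. When this is positive, $\theta_1(w)=\theta_2(w)=1/\s(f,w)$. Thus $\bE\,\theta_2(y)\le1/\I(f)$, and we may take $b=\max\{1,\I(f)\}$. Proposition~\ref{prop:K} and the first inequality in \eqref{eq:charge} give
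\[
 \gamma\log\frac{\I(f)}\delta-3\ \le\ \bE\,\K(x,y)\ \le\ \frac{D_p}{\I(f)}\cdot2^{-n}\sum_w\bE_wT .
\]
For parity we have $\I(f)=\A(f)=n$, so Theorem~\ref{thm:two} gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
\emph{Lower bounds.} Let $\mu$ be uniform on $\{x:\s(f,x)\ge t\}$. Then $\sigma\ge t$ and $1+\KL(\mu\|U)=h_f(t)$. Theorem~\ref{thm:entropy} with $L=\log(t/h_f(t))$ gives the lower bound in (a). It also gives $\Omega(t\log(e+t/h_f(t)))$ when $t/h_f(t)$ exceeds a constant. Otherwise, this last bound follows from $\N_{p,\delta}(f)=\Omega(\s(f))$. This proves the lower bound in (b).

\medskip\noindent\emph{Converse in (a).}
For $1\le k\le t$, let $F_{t,k}$ be the AND of $k$ parities on disjoint blocks of $\lceil t/k\rceil$ bits. It has between $t$ and $t+k$ variables, all of which are sensitive at every $1$-input. Its sensitivity is therefore at least $t$ with probability at least $2^{-k}$, and with probability $1$ if $k=1$. On each $0$-input, put weight $2$ on the bits of one failing block. This shows that $\A(F_{t,k})\le2\lceil t/k\rceil$.

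Take $k=\max\{1,\lfloor(h-1)/\log2\rfloor\}=\Theta(h)$. Then $h_{F_{t,k}}(t)\le h$, and Theorem~\ref{thm:two} gives the required upper bound.

\medskip\noindent\emph{Converse in (b).}
Write $\Phi=\Phi(f)$, and note that $\Phi\ge\s(f)$. If $\Phi$ is bounded by a constant, let $g$ be parity on $\s(f)$ bits. So assume that $\Phi$ is large.

Let $t_0=\lceil4\Phi/\log\Phi\rceil$, and let $\mathcal T$ be the set of powers of two in $(t_0,2\Phi)$. For $r\in\mathcal T$, put
\[
 w_r=\frac r2\,e^{-2\Phi/r}\ \ge\ \Phi^{1/3},\qquad k_r=\lfloor w_r/2\rfloor .
\]
By Theorem~\ref{thm:two}, $F_{r,k_r}$ can be computed with error $\delta/3$ at cost $O(r\log(2r/k_r))=O(\Phi)$.

Define $g$ on disjoint groups of variables as follows. An address of $\lceil\log_2|\mathcal T|\rceil$ bits selects some $r\in\mathcal T$, with every $r$ selected by at least one address. The value of $g$ is the XOR of $F_{r,k_r}$ with the parity of $t_0$ further bits. Computing the address, the selected function and the parity, each with error $\delta/3$, costs $O(\Phi)$.

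Every input of $g$ has sensitivity at least $t_0$. Now let $t_0<t\le\s(f)$, and choose $r\in\mathcal T$ with $r/2<t\le r$. The definition of $\Phi$ gives $h_f(t)\ge te^{-\Phi/t}\ge w_r$. Since $|\mathcal T|=O(\log\Phi)$ and $w_r\ge\Phi^{1/3}$,
\[
 \bP_x(\s(g,x)\ge t)\ \ge\ \frac{2^{-k_r}}{2|\mathcal T|}\ \ge\ e^{1-w_r}\ \ge\ \bP_x(\s(f,x)\ge t). \qedhere
\]
\end{proof}

Next we treat random functions and codes.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $\ell=\log(1/q)$ and $L_0=\log(n/\ell)$. Both tend to infinity.

The number of $1$-inputs has mean $q2^n$ and variance at most its mean. The number of edges of $H_f$ has mean $nq(1-q)2^n$ and variance at most $2n$ times its mean. By Chebyshev's inequality, both are within a factor $1\pm1/n$ of their means with probability $1-e^{-\Omega(n)}$. In that case, the uniform distribution $\mu$ on $f^{-1}(1)$ has $\sigma=(1-o(1))n$ and $\KL(\mu\|U)=\ell+o(1)$. Theorem~\ref{thm:entropy} gives the lower bound.

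For the upper bound, let $r=\lfloor\ell/(4L_0)\rfloor$ and $k=\lceil2n/\ell\rceil$. A Hamming ball of radius $r\ge1$ has at most $(en/r)^r$ points. So, for large $n$, a ball of radius $r$ has at most $e^{\ell/2}$ points, including when $r=0$. It contains $k$ or more $1$-inputs with probability at most $(e^{\ell/2}q)^k\le e^{-n}$. With probability at least $1-(2/e)^n$, no such ball does.

Give the $1$-inputs weight zero. For a $0$-input $y$, put weight $2/(r+1)$ on every coordinate. For each $1$-input within distance $r$ of $y$, add weight $2$ on one coordinate where it differs from $y$. These weights satisfy \eqref{eq:A}, so
\[
 \A(f)\le\frac{2n}{r+1}+2k=O(L_0\,n/\ell).
\]
Thus $\log\A(f)\le(1+o(1))L_0$, and Theorem~\ref{thm:two} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Every codeword has sensitivity $n$, so $h_f(n)\le1+\log(1/q)\le d\,(n/d)^{o(1)}$. Theorem~\ref{thm:tail}(a) gives the lower bound.

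For the upper bound, give the codewords weight zero, and give every other input $y$ weight $4/d$ on each coordinate. At most one codeword is at distance less than $d/2$ from $y$. If there is one, add weight $2$ on a coordinate where it differs from $y$. Hence $\A(f)\le4n/d+2$, and Theorem~\ref{thm:two} applies.
\end{proof}

The influence can also be replaced by two larger standard measures. One is the moment $\|\s\|_k=(\bE_x\,\s(f,x)^k)^{1/k}$, studied in \cite{GSW}. The other is the spectral sensitivity $\lambda(f)$, the largest adjacency eigenvalue of $H_f$ \cite{ABKRT}, which is at least the degeneracy.

\begin{corollary}
Fix $p,\delta\in(0,1/2)$, and let $k\ge1$ be arbitrary. Then
\[
 D_p\N_{p,\delta}(f)\ge(\gamma-o(1))\,\|\s\|_k\log\frac{\|\s\|_k}{k}
 \qquad\text{and}\qquad
 D_p\N_{p,\delta}(f)\ge(\gamma-o(1))\,\lambda(f)\log\lambda(f),
\]
as $\|\s\|_k/k\to\infty$ and as $\lambda(f)\to\infty$, respectively.
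\end{corollary}
\begin{proof}
Put $r=\|\s\|_k$, and take $\mu(x)$ proportional to $\s(f,x)^k$. Then $\sigma\ge r$ by monotonicity of moments. Jensen's inequality gives $h\le k\log(\sigma/r)$, so $1+h\le k\sigma/r$. Apply Theorem~\ref{thm:entropy} with $L=\log(r/k)$.

For the second bound, write $\lambda=\lambda(f)$. Fix an algorithm, and let $W=D_p\max_x\bE_xT$. We may assume $W\le\lambda\log\lambda$, so that $\s(f)=O(\lambda\log\lambda)$ by \eqref{eq:wald} and \eqref{eq:basic}. Put $j=\lceil\lambda/\log^2\lambda\rceil$ and $\kappa=\gamma\log(j/\delta)-3$. Call a directed edge $(x,y)$ of $H_f$ \emph{cheap} if $\K(x,y)<\kappa$.

Apply Proposition~\ref{prop:K} with $y$ fixed and $x$ uniform on $j$ of its sensitive neighbors. It shows that fewer than $j$ cheap edges end at any $y$. The $0/1$ matrix of cheap edges therefore has norm at most $\sqrt{j\,\s(f)}=o(\lambda)$. By \eqref{eq:wald}, the edges that are cheap in neither direction form a graph of maximum degree at most $W/\kappa$. Hence $\lambda\le W/\kappa+o(\lambda)$, and $\kappa=(\gamma-o(1))\log\lambda$.
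\end{proof}

Our next application uses pairs at larger distance. The fractional block sensitivity $\fbs(g)$ is the largest $F$ with the following property: for some input $w$, there is a distribution $\nu$ on inputs of the other value that differs from $w$ in each coordinate with probability at most $1/F$.

\begin{corollary}\label{cor:comp}
Fix $p$ and $\delta$. Let $f$ and $g$ be non-constant, with $f$ total and $g$ possibly partial. Then $\N_{p,\delta}(f\circ g)=\Omega\big(\fbs(g)\,\I(f)\log(2+\I(f))\big)$.
\end{corollary}
\begin{proof}
Take $w$ and $\nu$ attaining $\fbs(g)$. By negating $g$ and the inputs of $f$ if necessary, assume $g(w)=0$. Choose a uniformly random edge $\{v,v^j\}$ of $H_f$, where $v_j=0$. Form $x$ by encoding each $0$ of $v$ as $w$, and each $1$ as an independent sample from $\nu$. Form $y$ from $x$ by replacing block $j$ with a fresh sample from $\nu$.

Given $x$, the index $j$ is uniform among the sensitive zeros of $v$. Given $y$, it is uniform among the sensitive ones of $v^j$. Averaging over the edge gives $\bE\,\theta_1\le2/(\I(f)\fbs(g))$ and $\bE\,\theta_2\le\min\{1,2/\I(f)\}$. Apply Theorem~\ref{thm:adv}.
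\end{proof}

For example, let $f$ be parity on $m$ bits. Let $g$ be Rubinstein's function on $m$ bits, which has sensitivity $O(\sqrt m)$ and block sensitivity $\Omega(m)$ \cite{Rub}. The composition has $n=m^2$ variables and sensitivity $O(n^{3/4})$, and its noisy complexity is $\Theta(n\log n)$.

\subsection{New Proofs of Previous Results}

For pairs of neighbors, Theorem~\ref{thm:adv} needs only two average degrees.

\begin{corollary}\label{cor:sets}
Let $X$ and $Y$ be sets of inputs, and suppose that exactly $m\ge1$ pairs in $X\times Y$ are edges of $H_f$. Then
\[
 D_p\,\N_{p,\delta}(f)\ \ge\ \frac m{|X|}\Big(\gamma\log\frac{m}{\delta|Y|}-3\Big).
\]
Moreover, $\N_{p,\delta}(f)=\Omega\big(\frac m{|X|}\log(2+\frac m{|Y|})\big)$ for fixed $p$ and $\delta$.
\end{corollary}
\begin{proof}
A uniformly random such pair has $\bE\,\theta_1\le|X|/m$ and $\bE\,\theta_2\le\min\{1,|Y|/m\}$.
\end{proof}

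To recover the subgraph theorem, let $G$ be an induced subgraph of $H_f$ with at least one edge and with minimum degree $d_1$. Suppose that a fraction $\alpha>0$ of its edge endpoints have degree at least $d_2$. Take $Y=V(G)$, and let $X$ be the set of vertices of degree at least $d_2$ in $G$. Then $m\ge d_2|X|$ and $m\ge2\alpha|E(G)|\ge\alpha d_1|Y|$. For fixed $p$ and $\delta$, Corollary~\ref{cor:sets} gives
\[
 \N_{p,\delta}(f)=\Omega\big(d_2\log(2+\alpha d_1)\big),
\]
with a constant that does not depend on $\alpha$. For constant $\alpha$, this is \cite[Theorem 2]{GLX26}. Its consequences for symmetric functions, connectivity and subsequence counting follow as in that paper.

Finally, let $f$ test whether at least $k$ of the $n$ bits are $1$. Taking $X$ and $Y$ to be the inputs of weight $k-1$ and $k$ gives
\[
 D_p\,\N_{p,\delta}(f)\ge(n-k+1)\big(\gamma\log(k/\delta)-3\big).
\]
Since $f$ is a $k$-DNF, Theorem~\ref{thm:two} matches this up to a factor $1+o(1)$ when $p$ is fixed, $k=o(n)$, $k/\delta\to\infty$ and $\delta$ is bounded away from $1/2$. For $\delta=o(1)$, this is the result of \cite{WGZW}. The argument does not recover the sharp constant for $k=\Theta(n)$, which was found in \cite{GLX25}.

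\end{document}
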